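\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\mmax}{m_{\max}}

\title[A short proof of the CLT in complete feedback games]{A short proof of the central limit theorem in complete feedback games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A player guesses the cards of a shuffled deck one at a time, and sees each card after guessing it. The deck has $n$ types of cards, with at most $m$ copies of each. Ottolini and Tripathi proved that the score of the greedy strategy is asymptotically normal, with error $O(\ln\ln n/\sqrt{\ln n})$, when $m$ is fixed and a positive fraction of the types have the largest multiplicity. We give a short proof by coupling the score to a single sum of independent indicators. The only outside result we need is the classical Berry--Esseen theorem. The proof gives the optimal error $O(1/\sqrt{\ln n})$, and this bound needs no assumption on the fraction of types of largest multiplicity.
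\end{abstract}
\maketitle

\section{Introduction}

\subsection{Shuffling with pencil and paper}
The statistical tables of Fisher and Yates~\cite{FY} come with a recipe for putting objects in random order. Write them in a list, draw a random number between one and the length of the list, strike out the object in that position, and repeat with what is left. The numbers drawn are independent, and the objects come out in uniformly random order. The recipe still works if somebody rearranges the list before each draw, even somebody who has watched all the earlier draws.

Suppose that this person is trying to guess the next card of a deck, and that she always moves the cards of the type she is betting on to the head of the list. She is then right exactly when the random number is at most the number of those cards. Her successes depend on one another in a complicated way, but they can now be read off by comparing independent numbers with a threshold. In a large deck the threshold is almost deterministic, and we will see that this settles the fluctuations of her score.

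\subsection{Model and main result}
In the \emph{complete feedback game}, a deck is put in uniformly random order and a player who knows its composition names a type for the top card. The card is then shown and discarded, and this is repeated until no cards remain. The \emph{score} is the number of correct guesses. A strategy is \emph{greedy} if it always names a type with the most copies left. Such strategies maximize the expected score~\cite{DG}, and we consider no others. Ties may be broken by any rule that uses the cards already seen and randomness independent of the shuffle.

Write $H_k=1+\frac12+\dots+\frac1k$, and let $\Phi$ be the standard normal distribution function. For decks with equal multiplicities the result reads as follows.

\begin{theorem}\label{thm:even}
Fix $m$, and let $S_n$ be the score for a deck with $m$ copies of each of $n\ge2$ types. Let $\mu_n$ and $\sigma_n^2$ be its mean and variance. Then:
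\begin{itemize}
\item $\mu_n\sim\sigma_n^2\sim H_m\ln n$ as $n\to\infty$.
\item For a constant $C=C(m)$,
\[
\sup_{x\in\mathbb R}\left|\Prob\left(\frac{S_n-\mu_n}{\sigma_n}\le x\right)-\Phi(x)\right|\le\frac{C}{\sqrt{\ln n}}.
\]
\end{itemize}
\end{theorem}

Unequal multiplicities cost no extra work, so we treat them from the start.

\medskip\noindent\emph{Notation.}
\begin{enumerate}
\item The deck has $m_i\ge1$ cards of type $i$, for $1\le i\le n$. We put $N=\sum_i m_i$ and $\mmax=\max_i m_i$.
\item For $1\le j\le\mmax$, let $n_j$ be the number of types with at least $j$ copies, and set
\[
L=\sum_{j=1}^{\mmax}\frac{\ln n_j}{j}.
\]
Since $n_1=n$, we have $\ln n\le L\le H_{\mmax}\ln n$.
\item The score is $S$, its mean is $\mu$ and its variance is $\sigma^2$.
\end{enumerate}

\begin{theorem}\label{thm:main}
For every $m$ there is a constant $C=C(m)$ such that the following hold for all decks with $n\ge2$ types and $\mmax\le m$.
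\begin{itemize}
\item The mean and the standard deviation satisfy
\[
|\mu-L|\le C,\qquad |\sigma-\sqrt L|\le C.
\]
\item The distribution of the score satisfies
\[
\sup_{x\in\mathbb R}\left|\Prob\left(\frac{S-\mu}{\sigma}\le x\right)-\Phi(x)\right|\le\frac{C}{\sqrt{\ln n}}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The main theorem of Ottolini and Tripathi~\cite[Theorem 1.2]{OT} concerns sequences of decks with $\mmax\le m$ in which at least $\epsilon n$ types have multiplicity $\mmax$, for fixed $m$ and $\epsilon>0$. For such decks $\epsilon n\le n_j\le n$ for every $j\le\mmax$, so $|L-H_{\mmax}\ln n|\le H_m\ln(1/\epsilon)$. Theorem~\ref{thm:main} therefore gives their asymptotics
\[
\mu\sim\sigma^2\sim H_{\mmax}\ln n,
\]
and it improves their error bound $C(\epsilon,m)\ln\ln n/\sqrt{\ln n}$. Theorem~\ref{thm:even} is the case $\epsilon=1$.
\end{remark}

\subsection{Related literature}
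Blackwell and Hodges~\cite{BH} introduced the game with two types as a measure of selection bias in clinical trials. Diaconis and Graham~\cite{DG}, motivated by tests of extrasensory perception, studied general decks. When all cards are distinct the successes are independent, and the central limit theorem is immediate. For equal multiplicities and fixed $m$, Diaconis, Graham, He and Spiro~\cite{DGHS} showed that $\mu\sim H_m\ln n$. He and Ottolini~\cite{HO} found the mean up to a vanishing error, also for unequal decks, using Stein's method for a birthday problem. Ottolini and Steinerberger~\cite{OS} studied the mean when $m$ and $n$ both grow.

The central limit theorem is due to Ottolini and Tripathi~\cite{OT}. They condition on the numbers of types tied for the lead at each level of multiplicity, which makes the score a sum of independent indicators. They then show that the logarithms of these numbers concentrate, using the Poisson approximation of~\cite{HO} on both sides of a random time, and finally remove the conditioning. The asymptotics of the mean are taken from~\cite{HO}.

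Recently Dey and Manthripragada~\cite{DM} proved the central limit theorem for equal multiplicities with $m$ growing arbitrarily with $n$. They split the score into a martingale and its compensator, bound the variance of the compensator through hitting times, and apply limit theorems for martingales. Their error bound is uniform in $m$. It has order $(\ln\ln n)^{2/3}/(\ln n)^{1/3}$, so it does not recover the rate of~\cite{OT} for fixed $m$.

The proof below uses no tie counts, random times, Poisson approximation or martingale limit theorems. Several of its ingredients are known. Lemma~\ref{lem:birthday} is, for equal multiplicities, the first and second moment estimate of~\cite[Lemma 2.1]{DGHS}. We shorten its proof by counting disjoint sets of cards, which removes the covariance computation. Separating a martingale from its compensator and applying Minkowski's inequality, as in Lemma~\ref{lem:close}, is also done in~\cite{DM}. Coupling dependent indicators to independent ones through their conditional probabilities is a classical method, see Serfling~\cite{Se}. So is smoothing with an independent part of a sum, see for instance R\"ollin~\cite{Ro}. What we add is the use of such a coupling in this game, together with the observation that the last $n^{1/3}$ guesses supply the smoothing.

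\section{Proofs}
The constants implicit in $O(\cdot)$ and $\lesssim$ depend only on $m$, and $\|X\|_2=(\E X^2)^{1/2}$. We may assume that $n$ is large in terms of $m$, and in particular that $n\ge m^2$. Indeed, for bounded $n$ the quantities $\mu$, $\sigma$ and $L$ are bounded, and Theorem~\ref{thm:main} holds by enlarging $C$. (We have $\sigma>0$ for $n\ge2$, since the player may get every guess right and may get the first one wrong.)

\subsection{Main idea}
Give the cards serial numbers, so that they are distinguishable. We index each round by the number $t$ of cards left, so $t$ runs from $N$ down to $1$.
\begin{itemize}
\item $M_t$ is the largest number of cards of one type among the last $t$ cards.
\item Once the guess in round $t$ is made, list the $t$ remaining cards, starting with those of the guessed type and otherwise following serial numbers. Then $V_t$ is the position in this list of the top card of the deck.
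\item For $1\le j\le\mmax$, put $\tau_j=n/n_j^{1/j}$, and let $M_t^*=\#\{j:\tau_j\le t\}$.
\end{itemize}
The number $\tau_j$ is the scale at which $j$ cards of one type first appear when the deck is read from the bottom, so $M_t^*$ is a deterministic substitute for $M_t$. Note that $\tau_1=1$ and that $\sqrt n\le\tau_j\le n$ for $j\ge2$. Since $m\le\sqrt n$, it follows that
\begin{equation}\label{eq:profile}
M_t^*=1\ \text{ for } t<\sqrt n,\qquad M_t^*\le\min(m,t)\ \text{ for all } t.
\end{equation}

\begin{example}
Suppose that the deck reads $\spadesuit_1,\heartsuit_2,\clubsuit_5,\heartsuit_4,\spadesuit_3$ from the top, where the subscripts are serial numbers, and that the first guess is $\spadesuit$. Then $M_5=2$ and $V_5=1$. The next guess is $\heartsuit$, and the list is $\heartsuit_2,\heartsuit_4,\spadesuit_3,\clubsuit_5$, so $M_4=2$ and $V_4=1$. If the third guess is $\spadesuit$, then $M_3=1$ and $V_3=3$. This is the first round with $V_t>M_t$, and it is the first wrong guess.
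\end{example}

The $V_t$ turn out to be independent, and the score counts the rounds with $V_t\le M_t$. Replacing $M_t$ by $M_t^*$ gives a sum $S^*$ of independent indicators, and we show that $S-S^*$ is bounded in $L^2$. This gives the mean and the variance. The two sums also share, with high probability, a final stretch that is independent of the earlier rounds and has variance of order $\ln n$. This stretch is spread out enough that a bounded shift changes the distribution function by only $O(1/\sqrt{\ln n})$.

We use the Berry--Esseen theorem~\cite[Section XVI.5, Theorem 2]{Fe} in the following form. It follows from the general statement because $\E|I-\E I|^3\le\Var I$ for an indicator~$I$.

\begin{theorem}[Berry--Esseen]\label{thm:BE}
If $X$ is a finite sum of independent indicators and $s^2=\Var X>0$, then
\[
\sup_x\left|\Prob(X\le x)-\Phi\left(\frac{x-\E X}{s}\right)\right|\le\frac6s.
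\]
In particular, since $\Phi$ is continuous, $\Prob(X=r)\le 12/s$ for every $r$.
\end{theorem}

\subsection{A CLT for the independent score}
Let $\F_t$ be the $\sigma$-field generated by the player's private randomness and the $N-t$ numbered cards revealed before round $t$. Thus $\F_N\subseteq\dots\subseteq\F_1$, and $M_t,V_{t+1},\dots,V_N$ are $\F_t$-measurable.

\begin{lemma}\label{lem:ranks}
For each $t$, the variable $V_t$ is uniform on $\{1,\dots,t\}$ and independent of $\F_t$. In particular, $V_1,\dots,V_N$ are independent, and $(V_1,\dots,V_k)$ is independent of $\F_k$ for every $k$. Moreover,
\[
S=\sum_{t=1}^N\one_{\{V_t\le M_t\}}.
\]
\end{lemma}

\begin{proof}
Given $\F_t$, the list of round $t$ is determined and the top card is uniform among its $t$ entries. This proves the first assertion, and the second follows by conditioning successively on $\F_1,\F_2,\dots$. A greedy guess names a type with exactly $M_t$ cards left, and these fill the first $M_t$ places of the list.
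\end{proof}

Define the \emph{independent score}
\[
S^*=\sum_{t=1}^N\one_{\{V_t\le M_t^*\}},
\]
and let $\mu_*$ and $\sigma_*^2$ be its mean and variance.

\begin{lemma}\label{lem:star}
We have $\mu_*=L+O(1)$, $\sigma_*^2=L+O(1)$ and
\[
\sup_x\left|\Prob(S^*\le x)-\Phi\left(\frac{x-\mu_*}{\sigma_*}\right)\right|\lesssim\frac1{\sqrt{\ln n}}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ranks} and~\eqref{eq:profile}, the summands of $S^*$ are independent with means $M_t^*/t$. As $n\le N\le mn$,
\[
\mu_*=\sum_{j=1}^{\mmax}\ \sum_{\tau_j\le t\le N}\frac1t=\sum_{j=1}^{\mmax}\ln\frac{n}{\tau_j}+O(1)=L+O(1).
\]
Also $\mu_*-\sigma_*^2=\sum_t(M_t^*/t)^2=O(1)$. Since $L\ge\ln n$, Theorem~\ref{thm:BE} gives the last claim.
\end{proof}

\subsection{Returning to the true score}
All we need to know about $M_t$ is a crude bound for one $t$ at a time.

\begin{lemma}\label{lem:birthday}
For $1\le j\le\mmax$ and $1\le t\le N$,
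\[
\Prob(M_t\ge j)\lesssim(t/\tau_j)^j,\qquad \Prob(M_t<j)\lesssim(\tau_j/t)^j.
\]
\end{lemma}

\begin{proof}
If $t<j$, the first probability is zero, and the second bound is trivial because $\tau_j/t\ge1/m$. So let $t\ge j$. A given set of $j$ cards lies among the last $t$ with probability
\[
q=\prod_{r=0}^{j-1}\frac{t-r}{N-r}.
\]
Each factor is between $t/(m^2n)$ and $t/n$, because $t-r\ge t/j$ and $n\le N\le mn$. Hence $n_jq$ is within constant factors of $n_j(t/n)^j=(t/\tau_j)^j$.

There are at most $2^mn_j$ sets of $j$ cards of one type, so a union bound gives $\Prob(M_t\ge j)\le 2^mn_jq$.

For the second bound, fix one set of $j$ cards in each of the $n_j$ types that have one. Let $Z$ be the number of these disjoint sets that lie among the last $t$ cards. Given that one of them does, another does with probability $\prod_{r=0}^{j-1}\frac{\max(t-j-r,\,0)}{N-j-r}\le q$. So the covariances are nonpositive, and $\Var Z\le\E Z=n_jq$. By Chebyshev's inequality, $\Prob(M_t<j)\le\Prob(Z=0)\le1/(n_jq)$.
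\end{proof}

\begin{lemma}\label{lem:close}
Let $D_t=\one_{\{V_t\le M_t\}}-\one_{\{V_t\le M_t^*\}}$. Then
\[
\sum_{t=1}^N\E|D_t|\lesssim1,\qquad \|S-S^*\|_2\lesssim1.
\]
\end{lemma}

\begin{proof}
Put $d_t=(M_t-M_t^*)/t$ and $\Delta=\sum_t\|d_t\|_2$. In the sum
\[
M_t-M_t^*=\sum_{j=1}^{\mmax}\left(\one_{\{M_t\ge j\}}-\one_{\{t\ge\tau_j\}}\right),
\]
the $j$th term is $0$ or $\pm1$. By Lemma~\ref{lem:birthday}, it is nonzero with probability $\lesssim\min(t/\tau_j,\tau_j/t)$. Therefore
\[
\Delta\lesssim\sum_{j=1}^{\mmax}\Bigg(\sum_{t<\tau_j}\frac1t\sqrt{\frac t{\tau_j}}+\sum_{t\ge\tau_j}\frac1t\sqrt{\frac{\tau_j}t}\Bigg)\le5m.
\]
Both $M_t$ and $M_t^*$ lie in $\{1,\dots,t\}$, so Lemma~\ref{lem:ranks} gives $\E[D_t\mid\F_t]=d_t$ and $\E D_t^2=\E|D_t|=\E|d_t|$. Hence $\sum_t\E|D_t|\le\Delta$. The variables $D_t-d_t$, taken in the order of play, are martingale differences. They are thus orthogonal, and $\E(D_t-d_t)^2\le\E D_t^2$. We conclude that
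\[
\|S-S^*\|_2\le\Big\|\sum_t(D_t-d_t)\Big\|_2+\sum_t\|d_t\|_2\le\sqrt\Delta+\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $|\mu-\mu_*|$ and $|\sigma-\sigma_*|$ are at most $\|S-S^*\|_2\lesssim1$. Together with Lemma~\ref{lem:star}, this proves the first part. In particular, $\min(\sigma,\sigma_*)\gtrsim\sqrt{\ln n}$.

For the second part, let $k=\lfloor n^{1/3}\rfloor$ and split the game with $k$ cards to go:
\[
Y=\sum_{t>k}\one_{\{V_t\le M_t\}},\qquad Y^*=\sum_{t>k}\one_{\{V_t\le M_t^*\}},\qquad R=\sum_{t\le k}\one_{\{V_t=1\}}.
\]
By~\eqref{eq:profile} we have $S^*=Y^*+R$. We also have $S=Y+R$ unless $M_k\ge2$. This exceptional event is empty if $\mmax=1$, and otherwise Lemma~\ref{lem:birthday} bounds its probability by $O(k^2/\tau_2^2)=O(n^{-1/3})$.

The pair $(Y,Y^*)$ is $\F_k$-measurable, so it is independent of $R$ by Lemma~\ref{lem:ranks}. Moreover, $R$ is a sum of independent indicators with variance $\sum_{t\le k}(t^{-1}-t^{-2})=\frac13\ln n+O(1)$. By Theorem~\ref{thm:BE},
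\[
\rho:=\max_r\Prob(R=r)\lesssim\frac1{\sqrt{\ln n}}.
\]
Shifting $R$ by one unit changes its distribution function by at most $\rho$. Conditioning on $(Y,Y^*)$ and using $\E|Y-Y^*|\le\sum_t\E|D_t|\lesssim1$, we get, for every $x$,
\begin{equation}\label{eq:smooth}
|\Prob(S\le x)-\Prob(S^*\le x)|\le\Prob(M_k\ge2)+\rho\,\E|Y-Y^*|\lesssim\frac1{\sqrt{\ln n}}.
\end{equation}

It remains to adjust the normalization. Both $\Phi'(z)$ and $|z|\Phi'(z)$ are at most one, so the partial derivatives of $(u,v)\mapsto\Phi((x-u)/v)$ are at most $1/v$ in absolute value. Hence
\begin{equation}\label{eq:normal}
\left|\Phi\left(\frac{x-\mu_*}{\sigma_*}\right)-\Phi\left(\frac{x-\mu}{\sigma}\right)\right|\le\frac{|\mu-\mu_*|+|\sigma-\sigma_*|}{\min(\sigma,\sigma_*)}\lesssim\frac1{\sqrt{\ln n}}.
\end{equation}
Adding~\eqref{eq:smooth}, the last bound of Lemma~\ref{lem:star} and~\eqref{eq:normal} finishes the proof.
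\end{proof}

\section{Discussion}
The rate in Theorem~\ref{thm:main} is optimal, because the score is an integer. By Chebyshev's inequality, at least $3/4$ of its mass lies on the at most $4\sigma+1$ integers within $2\sigma$ of $\mu$. Its distribution function thus has a jump of size at least $3/(16\sigma+4)$, and is at uniform distance at least half of this from any continuous function. Since $\sigma\lesssim\sqrt{\ln n}$, that distance is $\gtrsim1/\sqrt{\ln n}$.

Ottolini and Tripathi ask whether their assumptions are necessary. For bounded multiplicities, Theorem~\ref{thm:main} shows that the assumption on $\epsilon$ is not needed for normality, though the formula for the mean changes without it. For example, if $0<\alpha<1$ and the deck has $\lfloor n^\alpha\rfloor$ types with two copies and all other types with one, then $\mu\sim\sigma^2\sim(1+\alpha/2)\ln n$.

The bound on $m$ is used throughout, most wastefully in Lemma~\ref{lem:birthday}, and our argument does not recover the results of~\cite{DM} for growing $m$. Nor does it give the constant term of the mean found in~\cite{HO}. However, Lemma~\ref{lem:ranks} holds for every deck. It would be interesting to know whether the same coupling, with finer estimates on $M_t$, gives the error $(\ln n)^{-1/2+o(1)}$ anticipated in~\cite{DM} uniformly in $m$.

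\end{document}
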